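# Graph Edit Distance Between Trees and Almost-Trees Is Fixed-Parameter Tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The NP-hard Graph Edit Distance problem asks whether at most $k$ insertions, deletions and relabelings turn one graph into a copy of another. We solve it in $2^{O((k+\ell)^2)}\cdot\mathrm{poly}(n)$ time, where $\ell$ is the cyclomatic number of the input. In particular, on forests of arbitrary degree the problem is fixed-parameter tractable with respect to $k$ alone.

## 1 Introduction

Measuring how far two graphs are from being isomorphic is a basic task in pattern recognition [13]. It also arises in chemistry, where the atoms of reactants are matched to the atoms of products so that few bonds change [1, 4, 10]. The standard measure is the *edit distance*, the least number of insertions and deletions of vertices and edges, and relabelings of vertices, that make the graphs isomorphic. If the smaller graph is padded with isolated vertices carrying a new label, an optimal edit sequence is described by a bijection $\varphi\colon V(G)\to V(H)$. Charging $c$ for each vertex operation, its cost is

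$$\mathrm{cost}(\varphi)=|\varphi(E(G))\,\triangle\,E(H)|+c\cdot|\{v : v\text{ and }\varphi(v)\text{ have different labels}\}|.$$

> **Graph Edit Distance (GED)**
> Input: Vertex-labeled simple graphs $G$ and $H$ with $n$ vertices each, and positive integers $c$ and $k$.
> Question: Is there a bijection of cost at most $k$?

The choice $c=1$ gives the unit-cost distance. The choice $c>k$ gives Maximum Common Edge Subgraph, with $k$ counting the omitted edges.

Grohe, Rattan and Woeginger [9] showed that GED is NP-hard even for two unlabeled trees. A rooted version was studied as the cut/paste distance by Kirkpatrick et al. [11]. Trying all sets of edits solves the problem on forests in $n^{O(k)}$ time, and exact methods for reaction mapping use searches of this kind [1, 4].

Fixed-parameter algorithms are known for more restrictive distances. Marx and Schlotter [12] give one for deleting $k$ vertices from a graph to obtain a given tree. Akutsu et al. [2] give one for unordered tree edit distance, where subtrees cannot be moved. The closest result is the $k^{O(k^2)}\cdot\mathrm{poly}(n)$-time algorithm of Bulteau and Komusiewicz [3] for Minimum Common String Partition. That problem is a special case of GED on two paths: take $c>k$ and replace each letter $a$ by three vertices labeled $(a,1),(a,2),(a,3)$. To our knowledge, it has remained open whether GED is fixed-parameter tractable even on two trees.

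We show that it is. More generally, let $\ell$ be the larger of the two cyclomatic numbers, that is, the number of edges outside a spanning forest (for a molecule, the number of rings). We solve GED in $2^{O((k+\ell)^2)}\cdot\mathrm{poly}(n)$ time.

The strategy comes from [3], which builds on Damaschke [5]. It discovers the parts of a solution from large to small, guessing their sizes up to a factor of two. It leaves periodic parts unaligned. It confines the unknown part of the solution to small frames by shifting breakpoints along cycles. In a tree, one must also find out which branches contain edits at all, since there is no given string on which the edits lie. We do this with a rerouting lemma and with one extremal solution that serves for the whole analysis.

**Basic Notation.** In a rooted forest, $T(v)$ is the subtree of $v$. A path is *vertical* if it runs from an ancestor to a descendant. Letters have positive integer weights, and the weight of a string is the sum over its letters. A string $w$ has *period* $t$ if $w[i]=w[i+t]$ whenever both are defined. The *weight of the period* is the weight of $t$ consecutive letters. If $t$ is the shortest period of $w$, then two occurrences of $w$ in any string start at least $t$ letters apart.

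**Lemma 1** (Fine and Wilf [6]). *A string with periods $t$ and $t'$ and length at least $t+t'$ has period $\gcd(t,t')$.*

## 2 Fundamental Definitions and an Outline of the Algorithm

**Rerouting a Bijection.** An edge of $G$ is *kept* by $\varphi$ if its image is an edge, and *broken* otherwise. The same terms apply to $H$ and $\varphi^{-1}$.

Let $U\subseteq V(G)$ and $U'\subseteq V(H)$, and let $Z$ be the set of neighbors of $U$ outside $U$. Assume $\varphi(Z)\cap U'=\emptyset$. Let $\theta\colon U\to U'$ be a label-preserving bijection which, extended by $\varphi$ on $Z$, maps the edges meeting $U$ bijectively onto the edges meeting $U'$.

The *successor* of a vertex $y$ with $\varphi(y)\in U'$ is $\theta^{-1}\varphi(y)$. The successor of a kept edge $e$ whose image meets $U'$ is $\theta^{-1}\varphi(e)$. These maps are injective, so they partition $V(G)$ and $E(G)$ into *chains*, some of which may be cyclic. Each vertex $y\notin U$ starts a chain $y_0,\dots,y_m$, and we set $\varphi^*(y)=\varphi(y_m)$. On $U$ we set $\varphi^*=\theta$. Then $\varphi^*$ is a bijection. This is the familiar first-return construction behind the involution principle [7].

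An edge chain is *closed* if it starts with $\theta^{-1}(f)$ for a broken edge $f$ of $H$ and ends with a broken edge of $G$.

**Lemma 2.** *If there are $q$ closed chains, then $\mathrm{cost}(\varphi^*)\le\mathrm{cost}(\varphi)-2q$.*

*Proof.* The bijection $\varphi^*$ keeps every edge meeting $U$. Every other edge $e$ starts a chain $e_0,\dots,e_m$, which is not closed. Along this chain the endpoints follow their vertex chains, except that an endpoint in $Z$ stays in place. Hence, if $e_m$ is kept, then $\varphi^*(e)=\varphi(e_m)$ is an edge.

Chains are disjoint, so $\varphi^*$ breaks at least $q$ fewer edges of $G$ than $\varphi$ does. The same follows for $H$, because the two numbers of broken edges always differ by $|E(H)|-|E(G)|$. Finally, $\varphi^*$ changes the label of $y$ only if $\varphi$ changes a label in the chain of $y$. ∎

By Lemma 2 with $Z=\emptyset$, we may delete pairs of isomorphic tree components from $G$ and $H$. Afterwards, a bijection of cost at most $k$ affects every tree component. Thus each graph has at most $2k+\ell$ components, or we reject.

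**Pieces and Blocks.** Fix rooted spanning forests of $G$ and $H$, and an order of the children of each vertex. The roots and the endpoints of non-forest edges are called *pins*. If $T(v)$ has no pin, the *type* of $v$ is the isomorphism class of this rooted labeled tree. Otherwise, $v$ has a type shared by no other vertex. Types can be computed in polynomial time.

Let $\varphi$ have cost at most $k$. We call $v$ and $\varphi(v)$ *terminals* if one of them is a pin, one of them meets a broken edge, or their labels differ. Each graph has at most $2k+3\ell$ pins and therefore at most $6(k+\ell)$ terminals.

Consider the forest edges of $G$ that are mapped to forest edges of $H$. The components of the spanning subgraph they form are the *pieces*, which we identify with their images. All other forest edges are *cuts*. Both ends of a cut are terminals.

A vertex $v$ is *dirty* if $T(v)$ contains a terminal, and *clean* otherwise. A *node* is a terminal or a vertex with at least two dirty children. A *block* is a maximal path of dirty vertices that are not nodes. Put $\kappa=24(k+\ell)$.

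**Lemma 3.**

1. *A vertex $v$ is clean if and only if $\varphi$ maps $T(v)$ isomorphically onto $T(\varphi(v))$, both trees have no pin, and the parent of $v$ is mapped to the parent of $\varphi(v)$. In particular, $\varphi$ preserves cleanness.*
2. *The dirty vertices of a piece form the smallest subtree containing its terminals.*
3. *The map $\varphi$ sends nodes to nodes and blocks to blocks. Blocks are vertical, and $G$ has at most $\kappa$ nodes and blocks in total.*

*Proof.* If $v$ is clean, the image of $T(v)$ is an isomorphic tree without pins, attached to the rest of $H$ by a single edge. It contains no root, so it equals $T(\varphi(v))$. The converse is immediate.

For (2), the top vertex of a piece is a terminal. Moreover, a downward path can leave a piece only at a terminal. So the dirty vertices of the piece are those between its top vertex and one of its terminals.

For (3), a dirty non-terminal has equally many dirty neighbors in both graphs, and its parent is one of them. The leaves of the forest of dirty vertices are terminals, so there are at most $12(k+\ell)$ nodes. Each block lies directly above its own node. ∎

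A *load* of a vertex consists of the vertex and the subtrees of some of its children. Its *letter* is the label of the vertex together with the multiset of types of these children. Its *weight* is its size. Unless stated otherwise, the load of a dirty vertex is formed by its clean children. Thus a block spells the same string in $G$ and $H$, although $\varphi$ may turn it upside down.

**The Target Bijection.** The *status* of a vertex is the sum of its distances to all vertices of its spanning tree. Let $\Psi(\varphi)$ be the total status of the nodes in both graphs. In a yes-instance, choose $\varphi$ so that

1. its cost is minimum,
2. subject to this, it has the fewest dirty vertices, and
3. subject to this, $\Psi(\varphi)$ is maximum.

Exchanging the subtrees of two siblings of equal type is an automorphism and changes none of these quantities. Applying such exchanges from the top down, we may also assume that *among siblings of equal type, the dirty ones come first*. From now on, $\varphi$ is this bijection.

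The next property is an analog of the cancellation of identical subtrees in [2].

**Lemma 4.** *No dirty child of $v$ has the same type as a dirty child of $\varphi(v)$.*

*Proof.* Suppose that $b$ and $b'$ are such children. Reroute with $U=T(b)$, $U'=T(b')$ and $Z=\{v\}$. The cost does not increase, and all vertices of $U$ become clean.

Consider a chain $y_0,\dots,y_m$ with $y_0\notin U$ whose vertices are all clean for $\varphi$. Since $b$ and $b'$ are dirty, $T(y_0)$ avoids $U$ and $T(\varphi(y_m))$ avoids $U'$. The restriction of $\varphi^*$ to $T(y_0)$ is a composition of isomorphisms onto $T(\varphi(y_m))$. The parent edge of $y_0$ follows the chain as well. By Lemma 3(1), $y_0$ is clean for $\varphi^*$.

So each dirty vertex for $\varphi^*$ starts a chain containing a dirty vertex for $\varphi$. Now $\varphi^{-1}(b')$ and its successor $b$ are both dirty. Their chain is either cyclic or contains two dirty vertices. Hence $\varphi^*$ has fewer dirty vertices, a contradiction. ∎

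**Fixed Pieces.** Suppose that we know a pair $(v,\varphi(v))$. We may also know an edge of the piece at $v$ and its image, which we call the *entries*. An *exit* of either vertex is a forest edge, other than the entry, that leads to its parent or to a dirty child.

The exits can be computed. Disregard the children reached by the entries. The remaining clean children correspond under $\varphi$. By Lemma 4, the dirty ones are therefore the surplus of each type on either side, and they come first within their type.

The pair is a *passage* if it has entries, neither vertex is a pin, the labels agree, and each vertex has exactly one exit. At a passage, Lemma 3(1) shows that either $\varphi$ maps exit to exit or both exits are broken.

To *fix* a piece, we traverse it from one known pair. This pair, and every pair reached that is not a passage, is a *stop*. At a stop, we guess which exits belong to the piece and how $\varphi$ pairs them. From each such pair of exits we walk on in both graphs for as long as the computation above reports a passage. This computation uses only labels, types and pins, so it is defined even beyond the end of the piece.

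We then guess whether the piece follows the walk to its end. If so, we have reached a new stop. If not, the two sequences of reported passages are *coupled rays*. The load of a ray vertex is formed by its children other than those reached by its entry and exit. Coupled rays are vertical and spell the same string. The piece contains a nonempty initial part of them, with its loads, and ends there at two broken exits. We call this part a *tail*.

The piece without its tails is its *core*, and we know the core in both graphs. Every stop is a node, the starting vertex, or the lowest dirty ancestor of the starting vertex. Thus the stops of all pieces together have $O(\kappa)$ exits, and fixing all pieces takes $O(\kappa\log\kappa)$ guessed bits.

**Repetitive Blocks.** A block is declared *repetitive* by giving its shortest period $t$, its relative direction in the two graphs, and in each graph a subpath of at least $2t$ vertices with its two boundary edges. These subpaths, with their loads, are its *cores*. They need not be images of each other.

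At each end of each core, the period predicts the subsequent letters, and we walk on accordingly. A vertex is *regular* if it is not a pin, has the predicted label, and satisfies the following condition.

- When we walk upward, its children other than the previous vertex have exactly the predicted types. Its exit leads to its parent.
- When we walk downward, its children have the predicted types, with exactly one additional child. Its exit leads to the first child of the additional type.

The regular vertices before the first irregular one form a *ray*. Their loads are formed by the predicted children. The part of the block beyond the core is an initial part of this ray.

**Definition 1.** A *constraint* consists of some fixed pieces and some repetitive blocks of the other pieces, with their cores and rays. The *true part* of a ray is its tail or its part of the block, including loads. A vertex is *loose* if it lies in no core and in no true part. Let $\sigma$ be the maximum of $1$, the number of loose vertices of $G$, and the weights of the periods of the repetitive blocks. The *scale* is the power of two $\beta$ with $\sigma\le\beta<2\sigma$.

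Both graphs have the same number of loose vertices.

**An Outline of the Algorithm.** Algorithm 1 alternates between two procedures, named after their counterparts in [3]. The procedure `frames` confines the loose vertices to a set that is not much larger than $\beta$. The procedure `split` uses this set to extend the constraint.

```
Algorithm 1: GED(G, H, c, k)
1  delete isomorphic tree components; choose rooted spanning forests
2  start with the empty constraint
3  repeat
4      guess the scale β
5      frames
6      guess whether all pieces are fixed; if so, leave the loop
7      split
8  guess the number of ray vertices in each tail; assemble a bijection
9  accept if its cost is at most k
```

A guess means branching over all values. Our lemmas describe the branch in which all guesses are correct for $\varphi$. A branch is aborted when a step is impossible or a stated bound is exceeded.

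## 3 Discovering Pieces and Blocks

We first state what `frames` achieves. The proof is given in Sections 4 and 5.

**Lemma 5.** *Given a constraint and its scale $\beta$, the procedure `frames` uses $O(\kappa)$ guessed bits and polynomial time. It computes the weight of the true part of every ray with error $O(\kappa\beta)$. It also computes, in each graph, a set $R$ of $O(\kappa^2\beta)$ vertices containing all loose vertices.*

We need a small set of vertices that meets every heavy part of $R$. We use the critical vertices known from parallel tree contraction [8]. Let $s(v)$ be the size of the subtree of $v$ in the forest induced by $R$. For a positive integer $\delta$, put $g(v)=\lfloor s(v)/\delta\rfloor$. Call $v\in R$ *critical* if $g(v)\ge1$ and $g(v)>g(y)$ for every child $y\in R$.

**Observation 1.** *There are at most $2|R|/\delta$ critical vertices.*

Indeed, a subtree with $g(v)\ge1$ contains at most $2g(v)-1$ of them. This follows by induction, distinguishing whether $v$ has zero, one, or several children with $g\ge1$.

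**Lemma 6.** *Suppose that some piece is not fixed. With $O(\log\kappa)$ guessed bits, `split` either finds a pair $(v,\varphi(v))$ in an unfixed piece or makes one more block repetitive. In the first case it fixes the piece. The scale does not increase.*

*Proof.* The nodes of an unfixed piece are loose. So either some repetitive block has a period of weight more than $\beta/2$, or $G$ has more than $\beta/2$ loose vertices.

In the first case, consider the string formed in $H$ by the core of this block and its two rays. The core in $G$ occurs in this string at the position given by $\varphi$. By Lemma 5, we know that position up to weight $O(\kappa\beta)$. Different occurrences are more than $\beta/2$ apart, so there are $O(\kappa)$ candidates. Guessing one gives a pair.

In the second case, some node or non-repetitive block of an unfixed piece has weight $m\ge\beta/(2\kappa)$. It lies in $R$ in both graphs, together with its loads. Put $\delta=\lceil\beta/(56\kappa)\rceil$. There are $O(\kappa^3)$ critical vertices.

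*A heavy letter.* Suppose that a vertex $y$ of this node or block has weight at least $\delta$. This always holds for a node, and it always holds when $\delta=1$.

If a clean child of $y$ has a subtree of size at least $\delta$, take a lowest vertex in that subtree whose own subtree has size at least $\delta$. This vertex and its image are critical. Otherwise, $y$ and $\varphi(y)$ are critical: a child with $g\ge1$ is dirty, and the load of $y$ adds at least $\delta$ to its value of $s$. In both situations we guess a pair of critical vertices.

*Only light letters.* Now we have a block whose letters all weigh less than $\delta$. Then $\delta\ge2$, which gives $m\ge14\delta$. Going up the block, $s$ grows by the letter weights. Hence every subpath of weight at least $\delta$ contains a critical vertex.

Given any subpath of weight at least $4\delta$, we can therefore guess two critical vertices whose connecting path has as its interior the given subpath minus weight less than $2\delta$ at each end. The letters of this interior are then known. We do this three times and obtain

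- a subpath $z$ of the block in $H$,
- a subpath $u$ of $\varphi^{-1}(z)$ in $G$, and
- a subpath $u'$ of $\varphi(u)$ in $H$, of weight more than $2\delta$.

We also guess the relative direction. Let $t$ be the shortest period of $u$.

If this period weighs at least $\delta$, then $u$ has $O(\kappa^3)$ occurrences in $z$, and guessing the correct one gives a pair. Otherwise, $u$ and $u'$ both contain two full periods. If the whole block has period $t$, we declare it repetitive with cores $u$ and $u'$.

It remains to treat a block in which the period ends. Guess a direction in which it does, and compute the rays from $u$ and $u'$ in this direction. Let $w$ be the first block vertex with an unpredicted letter, and let $w'=\varphi(w)$. The two walks arrive at $w$ and $w'$. If both vertices are irregular, the rays end just before them, and we have found a pair.

Suppose that $w$ is regular; the case of $w'$ is symmetric. Let $D$ be the multiset of types of its clean children, and let $D_0\ne D$ be the predicted multiset. The walk in $G$ goes downward, and
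$$D+\{Y\}=D_0+\{X\},$$
where $Y$ is the type of the dirty child and $X$ is the additional type. Thus $D_0-D=\{Y\}$ and $D-D_0=\{X\}$.

If $w'$ were regular too, its dirty child would also have type $Y$, contrary to Lemma 4. So we know $w'$. Remove from its children the previous vertex of the walk, if it is one of them, and as much of $D_0$ as possible. At most two children remain, and one has type $X$. We guess $X$. Subtree sizes decrease along the ray in $G$, so $w$ is the only ray vertex whose exit leads to a child of type $X$. Again we have a pair.

When a piece is fixed, we drop its repetitive blocks from the constraint. No vertex ever becomes loose, and the period of a new repetitive block weighs no more than the previous number of loose vertices. Hence the scale does not increase. ∎

**Theorem 1.** *Graph Edit Distance can be solved in $2^{O((k+\ell)^2)}\cdot\mathrm{poly}(n)$ time. In particular, on forests it is fixed-parameter tractable with respect to $k$.*

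*Proof.* Line 9 checks the result, so no-instances are rejected. Consider a yes-instance and the correct branch.

There are at most $\kappa$ pieces and at most $\kappa$ blocks. By Lemma 6, all pieces are fixed after at most $2\kappa$ calls to `split`. Then $\beta=1$, and Lemma 5 leaves $O(\kappa)$ possibilities for each of the $O(\kappa)$ tails. Guessing them determines $\varphi$ on all traversed vertices. The remaining subtrees are matched by type, which gives a bijection of the same cost as $\varphi$.

We count the guessed bits. The scales form a nonincreasing sequence of at most $2\kappa+1$ powers of two below $2n$. Writing the differences of their exponents in unary takes $\log n+O(\kappa)$ bits. Each round uses $O(\kappa)$ further bits. Fixing the pieces and executing Line 8 take $O(\kappa\log\kappa)$ bits in total. Thus there are $2^{O(\kappa^2)}\cdot n$ branches, each taking polynomial time. ∎

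## 4 Putting Frames Around the Loose Vertices

A *port* is a forest edge directed out of a core. Every ray starts at a port, and the remaining ports are cuts at stops. There are $O(\kappa)$ ports. For a port $p$, let $x_p$ be the weight of the true part of its ray, or $0$ if it has no ray. We aim to estimate all $x_p$.

A *gap* is a component of a spanning forest after the cores are deleted. An edge joining two cores counts as an empty gap with two ports. The loose vertices of a gap form its *hole*. A nonempty true part is joined to the rest of the forest by only two edges: its port and its last exit, which we call its *junction*.

**Frame Rule 1.** If $p$ has no ray, use the estimate $0$.

**Frame Rule 2.** Suppose that the gap of $p$ does not have exactly two ports. Consider the smallest tree containing its ports. Use as the estimate the number of vertices of the gap reachable from $p$ without meeting a branch vertex of this tree.

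No branch vertex lies in a true part, because loads contain no ports. So the counted set consists of the true part of $p$ and some loose vertices. The error is at most $\beta$.

In a gap with two ports, the *spine* is the path between them, including both port edges. The true parts run along the two ends of the spine, and the hole lies between them. Let $e_p$ be the weight of the longest initial part of the ray of $p$ whose vertices and exits lie on the spine. Then $x_p\le e_p$. Let $\omega_p$ be the weight of the first ray vertex, or $0$ if the ray is empty.

**Frame Rule 3.** For a port with a ray in a two-port gap, guess whether $x_p=0$, or $\omega_p\le x_p\le\omega_p+6\beta$, or $x_p\ge e_p-6\beta$. If so, use the estimate $0$, $\omega_p$, or $e_p$, respectively.

A port to which none of these rules applies is *free*. A free port satisfies
$$\omega_p+6\beta<x_p<e_p-6\beta. \tag{1}$$

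The unknowns also satisfy three kinds of linear equations.

- For a gap $Q$ with two ports $p$ and $q$, we have $x_p+x_q=|Q|$ with error at most $\beta$.
- For coupled rays at $p$ and $q$, we have $x_p=x_q$.
- For a repetitive block, the weight of its core in $G$ plus its two unknowns in $G$ equals the corresponding sum in $H$.

We call a pair of coupled rays or a repetitive block a *link*. Every free port occurs in exactly two equations, one for its gap and one for its link.

**Frame Rule 4.** If all but one of the unknowns of an equation have estimates, solve the equation for the remaining one.

The following lemma shows that these rules suffice. We prove it in Section 5.

**Lemma 7.** *The bipartite multigraph whose vertices are the gaps and links, and whose edges are the free ports, has no cycle.*

*Proof of Lemma 5.* Apply Frame Rules 1–3, and then apply Frame Rule 4 exhaustively. If some ports had no estimate, every equation containing one of them would contain at least two. These ports would then contain a cycle, contrary to Lemma 7.

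Each equation is used at most once. An estimate produced by Frame Rule 4 is used in at most one further equation. Errors therefore only add up, and they are bounded by some known $E=O(\kappa\beta)$.

If the estimate for a ray is $\tilde x$, every ray vertex whose predecessors weigh less than $\tilde x-E$ belongs to the true part. Let $R$ consist of all vertices outside the cores and outside the loads of these ray vertices. Then $R$ contains the at most $\beta$ loose vertices and at most $2E$ vertices of each true part. Hence $|R|=O(\kappa^2\beta)$. Only Frame Rule 3 makes guesses, and it uses $O(1)$ bits per port. ∎

## 5 Cycles of Free Ports

Suppose that there is a cycle as in Lemma 7. It passes through distinct gaps $Q_1,\dots,Q_s$, where $Q_i$ has the free ports $p_i$ and $q_i$. The ports $q_i$ and $p_{i+1}$ belong to the same link, with indices taken modulo $s$. We show that the holes can then be moved in two opposite ways, one of which contradicts the choice of $\varphi$.

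The *distance* of two spine edges is the number of vertices of the gap between them. The *$\rho$-neighborhood* of a spine edge consists of the shortest stretch of weight at least $\rho$ on each of its sides. If two edges have distance $d<\rho$, the $\rho$-neighborhood of one contains the $(\rho-d)$-neighborhood of the other.

By (1), the $6\beta$-neighborhood of the junction of a free port lies on its ray. It therefore has no pins, and the following facts hold.

- **(N1)** For coupled ports, these neighborhoods spell the same string, with the true sides corresponding.
- **(N2)** For a port of a repetitive block, this neighborhood follows the period of the block.
- **(N3)** The two junctions of $Q_i$ are at distance equal to the size of its hole. These distances sum to at most $2\beta$ over the cycle.

**Lemma 8.** *One of the following holds.*

- **(A)** *There is a $t$ such that, in every $Q_i$, the stretch formed by the hole and $t$ spine vertices on each side has period $t$, of weight at most $2\beta$. Moreover, $t$ is a period of every repetitive block on the cycle.*
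- **(B)** *All links on the cycle are pairs of coupled rays, and all holes on the cycle are empty.*

*Proof.* Suppose first that the cycle contains a repetitive block, with shortest period $t$. Start at one of its junctions and follow the cycle. By (N1)–(N3), the $4\beta$-neighborhood of each junction we meet has period $t$, of weight at most $\beta$, up to and including the first junction of the next repetitive block.

Let $t'$ be the shortest period of that block. The neighborhood of this junction has periods $t$ and $t'$, and it contains at least two copies of each. By Lemma 1, it has period $\gcd(t,t')$. Since $t$ and $t'$ are shortest periods of their blocks, $t=t'$. Continuing around the cycle gives (A).

Now suppose that all links are pairs of coupled rays. The gaps then alternate between $G$ and $H$, so $s=2r$ is even. Let $f_1$ be the junction of $p_1$. Transport it through the identifications in (N1), obtaining spine edges $f_i$ in $Q_i$ and finally an edge $f_{s+1}$ in $Q_1$.

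By (N3), each $f_i$ with $i\le s$ is within distance $2\beta$ of both junctions of its gap, and $f_{s+1}$ is within distance $2\beta$ of $f_1$. So the $4\beta$-neighborhoods of all these edges spell one string $N$. Each link reverses the direction from $p_i$ to $q_i$, and $s$ is even. Hence the two occurrences of $N$ in $Q_1$ have the same direction.

If $f_{s+1}\ne f_1$, let $t$ be the number of spine vertices between them. Then $N$ has period $t$, of weight at most $2\beta$. In every gap, $N$ extends for weight at least $2\beta$ beyond both junctions. This gives (A).

If $f_{s+1}=f_1$, all identifications are consistent. Each gap contains a copy of $N$, which we call its *window*, and we orient the windows alike. Each gap has a left and a right tail. The map $\varphi$ sends left tails to left tails and right tails to right tails, preserving positions in $N$. We show that all holes are empty.

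Temporarily delete the $2r$ edges that leave the windows on the right. They are kept and correspond to each other, so the cost of $\varphi$ is unchanged. Let $U$ and $U'$ be the unions of the windows in $G$ and $H$, including loads. Let $\theta$ map each window of $G$ onto the window to which its left tail is coupled. Lemma 2 applies, with $Z$ consisting of the left neighbors of the windows in $G$. The left junctions are broken and correspond under $\theta$, which gives $r$ closed chains.

Suppose that some hole is nonempty. Let $j$ be the rightmost position of $N$ that lies in a hole of any window. By symmetry, assume that this window is in $H$. Its spine edge $f$ between positions $j$ and $j+1$ is a right junction, so it is broken. It is not a left junction.

In every window, position $j+1$ lies in a tail. So a kept spine edge of $G$ between positions $j$ and $j+1$ lies in a tail, and it is mapped to an edge between the same positions. The chain starting at $\theta^{-1}(f)$ thus stays between these positions until it ends at a broken edge. It is one more closed chain.

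Rerouting saves at least $2r+2$, and restoring the deleted edges costs at most $2r$. This contradicts the optimality of $\varphi$, so (B) holds. ∎

*Proof of Lemma 7.* Apply Lemma 8, and put $t=1$ in case (B). We define two bijections $\varphi_+$ and $\varphi_-$.

For $\varphi_+$, move both junctions of each $Q_i$ by $t$ spine vertices. Move them toward $q_i$ if the gap is in $G$, and toward $p_i$ if it is in $H$. For $\varphi_-$, move them in the opposite directions. The hole between the junctions is replaced by its translate. This is an isomorphic copy in case (A), and it is empty in case (B). Each affected true part gains the next $t$ letters of its ray or loses its last $t$ letters. By (1), it remains nonempty.

Consider a link on the cycle. If its two ports on the cycle lie in different graphs, both gain or both lose $t$ letters. If they lie in the same graph, one gains and the other loses. Hence coupled tails still spell the same string. So do the two copies of a repetitive block, since $t$ is a period of the block.

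Define $\varphi_\pm$ by matching the new tails and blocks letter by letter, and by letting each translated hole take the role of the old one. Every edge that is not the counterpart of a broken edge is kept, and no further label is changed. Thus $\varphi_\pm$ costs no more than $\varphi$. By optimality, the costs are equal and the broken edges correspond exactly.

Next we count dirty vertices, using Lemma 3(2). A block or tail that gains or loses $t$ letters changes their number by $t$ or $-t$. The only exception is a tail whose piece has no terminal besides the end of that tail, and it causes no change. The total changes for $\varphi_+$ and $\varphi_-$ are therefore opposite. Neither is negative, by the choice of $\varphi$, so both are zero.

Finally, we compare $\Psi$. The nodes in the holes of the cycle and at the ends of its tails move by $t$ positions along their spines, in opposite directions for $\varphi_+$ and $\varphi_-$. All other nodes stay in place. At least one node moves, because a tail ends in a node and a block is followed by one.

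Status is strictly convex along a path in a tree: its second difference at a vertex is twice the number of vertices hanging there, counting the vertex itself. The status of a vertex inside a load differs from that of its spine vertex by an amount that translation does not change. Consequently,
$$\Psi(\varphi_+)+\Psi(\varphi_-)>2\Psi(\varphi).$$
One of $\varphi_+$ and $\varphi_-$ thus has the same cost and the same number of dirty vertices as $\varphi$, but a larger value of $\Psi$. This contradicts the choice of $\varphi$. ∎

## 6 Conclusion

We have shown that Graph Edit Distance is fixed-parameter tractable with respect to the distance on forests, and with respect to the distance and the cyclomatic number on arbitrary graphs. The result needs no bound on degrees, on the number of labels, or on how often a label occurs.

The running time is far from practical. Its quadratic exponent comes only from repeating the guesses of Frame Rule 3 in every round, which is the natural place to seek an improvement.

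It remains open whether the cyclomatic number can be replaced by the treewidth, and whether the problem is fixed-parameter tractable on planar graphs. Lemma 2 holds for all graphs, but our traversal of a piece relies on its untouched parts being attached by single edges.

## References

[1] T. Akutsu. Efficient extraction of mapping rules of atoms from enzymatic reaction data. *J. Comput. Biol.* 11, 2004.

[2] T. Akutsu, D. Fukagawa, A. Takasu, and T. Tamura. Exact algorithms for computing the tree edit distance between unordered trees. *Theor. Comput. Sci.* 412, 2011.

[3] L. Bulteau and C. Komusiewicz. Minimum common string partition parameterized by partition size is fixed-parameter tractable. In *Proc. SODA*, 2014. arXiv:1305.0649.

[4] J. D. Crabtree and D. P. Mehta. Automated reaction mapping. *ACM J. Exp. Algorithmics* 13, 2009.

[5] P. Damaschke. Minimum common string partition parameterized. In *Proc. WABI*, LNCS 5251, 2008.

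[6] N. J. Fine and H. S. Wilf. Uniqueness theorems for periodic functions. *Proc. Amer. Math. Soc.* 16, 1965.

[7] A. M. Garsia and S. C. Milne. A Rogers–Ramanujan bijection. *J. Combin. Theory Ser. A* 31, 1981.

[8] H. Gazit, G. L. Miller, and S.-H. Teng. Optimal tree contraction in the EREW model. In *Concurrent Computations*, Plenum, 1988.

[9] M. Grohe, G. Rattan, and G. J. Woeginger. Graph similarity and approximate isomorphism. In *Proc. MFCS*, 2018.

[10] C. Jochum, J. Gasteiger, and I. Ugi. The principle of minimum chemical distance. *Angew. Chem. Int. Ed.* 19, 1980.

[11] B. Kirkpatrick, Y. Reshef, H. Finucane, H. Jiang, B. Zhu, and R. M. Karp. Comparing pedigree graphs. *J. Comput. Biol.* 19, 2012.

[12] D. Marx and I. Schlotter. Parameterized graph cleaning problems. *Discrete Appl. Math.* 157, 2009.

[13] A. Sanfeliu and K.-S. Fu. A distance measure between attributed relational graphs for pattern recognition. *IEEE Trans. Syst. Man Cybern.* 13, 1983.
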